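\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{The full sequence of bubbles and the uniqueness of the singular solution for supercritical elliptic equations in a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-\Delta u=\la f(u)$ in the unit disc for supercritical nonlinearities such as $e^{u^p}$ with $p>2$. Naimen described the $k$th bubble of a large solution for each fixed $k$. We follow the whole sequence. For $f=e^{u^p}$, a solution of height $\mu$ carries $N\sim C\mu^{p(p-2)/(5p-4)}$ bubbles, and the Liouville description holds for $k=o(N)$ but not for $k$ comparable to $N$. The same method shows that the radial singular solution is unique in the supercritical case and not in the subcritical one, as conjectured by Kikuchi and Kumagai. The bifurcation curve converges to it at the exact rate $\mu^{-(p-2)/2}$. Its far turning points are nondegenerate, and the number of large solutions is asymptotic to a multiple of $|\la-\la^*|^{-2p/(5p-4)}$. Finally, we show that uniqueness and convergence can fail if only the growth of $f'/f$ is prescribed.
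\end{abstract}
\tableofcontents

\section{Introduction}
Let $D\subset\mathbb R^2$ be the unit disc. We consider
\begin{equation}\label{p0}
-\Delta u=\la f(u),\quad u>0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,
\end{equation}
with $\la>0$ and the model nonlinearity $f(u)=h(u)e^{u^p}$. Classical solutions are radial \cite{GNN} and are determined by $\mu=u(0)$. We denote them by $(\la(\mu),u_\mu)$. A \emph{singular solution} is a pair $(\la,U)$ in which $U$ is radial, solves \eqref{p0} away from the origin, and tends to infinity there.

In balls of dimension $3\le n\le9$, the bifurcation curve for $f=e^u$ oscillates around a singular solution and converges to it \cite{JL}. Uniqueness of the singular solution and convergence are now known for general supercritical $f$ when $n\ge3$; see \cite{MN}. In dimension two the critical growth is $e^{u^2}$, and solutions of bounded energy then split into finitely many Liouville bubbles \cite{D}.

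The study of $p>2$ goes back to Atkinson--Peletier \cite{AP} and to McLeod--McLeod \cite{MM}, who gave a heuristic description of large solutions as a sequence of bounces. Naimen \cite{N} proved that large solutions contain arbitrarily many bubbles, and he identified the profile, energy and height of the $k$th one for every fixed $k$. He deduced that $\la(\mu)$ oscillates infinitely often for certain $f$, and later treated more general growth \cite{N1,N2}. Kumagai \cite{Ku} proved convergence to some singular solution along subsequences, the divergence of the Morse index, and, for analytic $f$, the existence of infinitely many turning points. Singular solutions were constructed by Fujishima--Ioku--Ruf--Terraneo \cite{FIRT} and, more generally, by Kikuchi--Kumagai \cite{KK}, who also proved the oscillation of $\la(\mu)$ in their class. Towers of finitely many bubbles for $p$ close to $2$ are constructed in \cite{DGM}.

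These works leave three questions. First, how many bubbles are there, and what do they look like when $k$ grows with $\mu$? Second, does the whole curve converge? This is left open in \cite[Section 5.3]{N}. Third, is the singular solution unique? Kikuchi and Kumagai \cite[Remark 1.1]{KK} conjecture that it is unique for supercritical $f$ and that there are infinitely many for subcritical $f$. We answer all three questions under the growth conditions of \cite{KK}, which we write as follows.
\begin{enumerate}
\item[(G)] $f\in C^1([0,\infty))$ and $f\ge0$. For large $u$, $g=\log f$ is of class $C^5$, $g'>0$, and $g(u)\to\infty$. With $\ell=g^{-1}$ and $\e=-\ell''/\ell'=(g''/g'^2)\circ\ell$, we have as $s\to\infty$
\[
s\e(s)\to\beta\in(0,1],\qquad \e^{(j)}(s)=O(s^{-1-j})\quad(j=1,2,3).
\]
\end{enumerate}
The exponent $q$ of \cite{KK} is $1/\beta$, and supercritical means $\beta>1/2$. For $p>1$, the functions $u^me^{u^p+cu^{p'}}$ $(0<p'<p)$ and $e^{u^p(\log u)^m}$ satisfy the conditions at infinity with $\beta=1-1/p$. Iterated exponentials satisfy them with $\beta=1$. We shall also refer to the assumption of \cite{N},
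\begin{enumerate}
\item[(H1)] $f(u)=h(u)e^{u^p}$ with $h'(u)/h(u)=o(u^{p-1})$.
\end{enumerate}

\begin{theorem}\label{thm:uni}
Assume (G) with $\beta>1/2$. Then \eqref{p0} has exactly one singular solution $(\la^*,U^*)$. As $\mu\to\infty$, we have $\la(\mu)\to\la^*$ and $u_\mu\to U^*$ in $C^2_{\rm loc}((0,1])$.
\end{theorem}

\subsection{Concentration estimates}
Let $\beta>1/2$. Put $\Lambda(\tau)=(1-\tau)^{-1}\int_\tau^1s^{-\beta}ds$, $a_0=2$, $\tau_0=1$, and define $\tau_k<\tau_{k-1}$ and $a_k$ by
\begin{equation}\label{rec}
\Lambda\Big(\frac{\tau_k}{\tau_{k-1}}\Big)=1+\frac{a_{k-1}}2,\qquad a_k=2-\Big(\frac{\tau_k}{\tau_{k-1}}\Big)^\beta(2+a_{k-1}).
\end{equation}
For $\beta=1-1/p$ and $\delta_k=\tau_k^{1/p}$, this is the recurrence of \cite{MM,N}. Next, let $V(x)=e^x-1-x$, let $A(\rho)$ be the area of $\{(x,v):v^2+2V(x)\le\rho^2\}$, and set
\[
I(\varrho)=\int_\varrho^\infty A(\rho)^{-\frac{4\beta}{4\beta+1}}\rho\,d\rho,\qquad \cJ(u)=\frac{g(u)}{g'(u)^2}.
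\]
We have $I(0)<\infty$ and $\cJ(u)\to0$ as $u\to\infty$. For large $\mu$, define the large number $s_\mu$ by $\ell'(s_\mu)^2s_\mu^{-1/2}=\cJ(\mu)$.

The function $U_\mu(r)=U^*(r\sqrt{\la(\mu)/\la^*})$ solves the same equation as $u_\mu$; we extend it by zero beyond its zero. The \emph{bubbles} of $u_\mu$ are the components $B_0,B_1,\dots$ of $\{r\in(0,1):u_\mu>U_\mu\}$, numbered from the origin, and $N(\mu)$ is their number. For the indices considered below, $f(u_\mu)/f(U_\mu)$ has a unique maximum point $r_k$ in $B_k$. We write $\Phi_\mu(r)=\la(\mu)r^2f'(u_\mu(r))$.

\begin{theorem}\label{thm:bub}
Assume (G) with $\beta>1/2$. The limit $c_\beta=\lim_{k\to\infty}a_k^3\tau_k^{1-2\beta}$ exists in $(0,\infty)$, and as $\mu\to\infty$,
\begin{gather}
N(\mu)\sim C_\beta\sqrt{s_\mu},\qquad C_\beta=\frac{2\sqrt\beta}{4\beta+1}\Big(\frac{12\beta^{3/2}}{c_\beta}\Big)^{\frac1{4\beta+1}}I(0),\label{count}\\
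\int_0^1\la(\mu)f'(u_\mu)r\,dr=2\log g'(\mu)+O(1).\label{energy}
\end{gather}
Moreover, let $k=k(\mu)\ge0$ be any integers.
\begin{enumerate}
\item[(i)] If $k/N(\mu)\to0$, then, locally uniformly in $s>0$,
\[
\frac{\Phi_\mu(r_ks^{1/a_k})}{a_k^2}\to\frac{2s}{(1+s)^2},\quad \int_{B_k}\la(\mu)f'(u_\mu)r\,dr\sim2a_k,\quad \frac{\cJ(u_\mu(r_k))}{\cJ(\mu)}\sim\tau_k^{1-2\beta}.
\]
\item[(ii)] If $k/N(\mu)\to\sigma\in(0,1)$, define $\varrho$ by $I(\varrho)=\sigma I(0)$ and put $d_k=(\log(1/r_k)/2\beta)^{1/2}$. Then $d_k^2\Phi_\mu(r_ke^{d_ks})\to e^{w(s)}$ locally uniformly in $s\in\mathbb R$, where $w$ is the periodic solution of
\[
w''+e^w=1,\qquad w'(0)=0,\quad w(0)>0,\quad 2V(w(0))=\varrho^2.
\]
\end{enumerate}
\end{theorem}

If (H1) also holds, then $\cJ(u)\sim p^{-2}u^{2-p}$, so that
\[
N(\mu)\sim C_\beta\,\mu^{\frac{p(p-2)}{5p-4}},
\]
and the last formula in (i) reads $u_\mu(r_k)\sim\delta_k\mu$. For fixed $k$, (i) gives the singular Liouville profile, the energy and the height found in \cite[Theorem 1.4]{N}. The new point is that they remain valid, with small relative error, for all $k=o(N)$. By (ii) this range is optimal. Formula \eqref{energy} gives the rate of the divergence of the energy proved in \cite[Theorem 1.5]{N}. For $f=e^{e^u}$ we obtain $N(\mu)\sim C_1e^{\mu/5}$.

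\subsection{Oscillation estimates}
\begin{theorem}\label{thm:rate}
Assume (G) with $\beta>1/2$. There are a constant $B>0$ and a continuous function $\Theta(\mu)=2\pi N(\mu)+O(1)$ such that
\begin{equation}\label{rate}
\la(\mu)-\la^*=\sqrt{\cJ(\mu)}\,\big(B\cos\Theta(\mu)+o(1)\big)\qquad(\mu\to\infty).
\end{equation}
\end{theorem}

With more derivatives, we can determine the shape of the curve. The next condition holds at infinity for all the examples above.
\begin{enumerate}
\item[(G$_\infty$)] (G) holds, $f\in C^2([0,\infty))$, $g$ is smooth for large $u$, and $\e^{(j)}(s)=O(s^{-1-j})$ for every $j$.
\end{enumerate}

\begin{theorem}\label{thm:mult}
Assume (G$_\infty$) with $\beta>1/2$. There is $\mu_0$ with the following properties.
\begin{enumerate}
\item[(i)] The critical points $\mu_1<\mu_2<\cdots$ of $\la(\mu)$ in $(\mu_0,\infty)$ are nondegenerate. They interlace with the zeros of $\la(\mu)-\la^*$, which are simple. Moreover $j\sim2N(\mu_j)$ and $|\la(\mu_j)-\la^*|\sim B\sqrt{\cJ(\mu_j)}$.
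\item[(ii)] Let $n(\la)$ be the number of solutions of \eqref{p0} with $u(0)>\mu_0$. As $\la\to\la^*$, $\la\ne\la^*$, we have $n(\la)\sim2C_\beta\sqrt s$, where $B\ell'(s)s^{-1/4}=|\la-\la^*|$.
\item[(iii)] The Morse index of $u_\mu$ in the space of radial functions is $2N(\mu)+O(1)$.
\end{enumerate}
\end{theorem}

For $f=e^{u^p}$, the amplitude in \eqref{rate} is $(B/p)\mu^{-(p-2)/2}$, and
\[
n(\la)\sim2C_\beta\Big(\frac{B}{p|\la-\la^*|}\Big)^{\frac{2p}{5p-4}}.
\]
The corresponding number for $f=e^u$ in dimensions $3\le n\le9$ grows only logarithmically.

Our last result shows that neither $\beta>1/2$ nor the derivative bounds in (G) can be dropped from Theorem \ref{thm:uni}. Put $F(u)=\int_0^uf$.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(i)] Assume (G) and
\begin{equation}\label{sub}
\limsup_{u\to\infty}\Big(u-\frac{2F(u)\log F(u)}{f(u)}\Big)<\infty.
\end{equation}
Then \eqref{p0} has a two-parameter family of singular solutions. Condition \eqref{sub} holds if $\beta<1/2$, and also if $f=u^me^{u^2}$ for large $u$.
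\item[(ii)] For every $p>2$ there is a smooth positive $f$, satisfying (H1) and $gg''/g'^2\to1-1/p$, for which \eqref{p0} has two singular solutions with different values of $\la$, and $\la(\mu)$ has no limit.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:uni} and \ref{thm:opt}(i) prove both parts of the conjecture of \cite{KK}. We do not classify the borderline class $\beta=1/2$ completely.

\subsection{Idea and organization}
We use the Emden--Fowler variable $t$, as in \cite{AP,MM}. The difference between $g(u)$ and its value on a reference singular solution behaves like the oscillator $w''+e^w=1$ with slowly varying frequency. Comparison with a singular solution through an energy function already appears in \cite{KK}. Our main tool is the action of this oscillator. That the action is an adiabatic invariant is a classical principle \cite[\S52]{Ar}. What we need is a form of it which is uniform from infinitesimal oscillations up to the bounces of \cite{MM}. The action of $u_\mu$ turns out to be asymptotic to a multiple of $\cJ(\mu)$, and that of a singular solution must vanish.

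Section \ref{sec:pre} collects the tools. Section \ref{sec:act} proves the invariance of the action and the uniqueness. Section \ref{sec:bub} treats the bubbles, Section \ref{sec:osc} the bifurcation diagram, and Section \ref{sec:opt} proves Theorem \ref{thm:opt}. Until then we assume (G) with $\beta>1/2$ and put $\nu=2\beta+\frac12$.

Positive constants $c,C$ depend only on $f$ unless stated otherwise, and $\asymp$ denotes two-sided bounds with such constants. We write $\varphi=O_m(w)$ if $\varphi$ and its derivatives of order at most $m$ with respect to the \emph{logarithms} of the positive variables in use are $O(w)$. Thus (G) gives $\e=O_3(1/s)$. If $t\varphi'/\varphi\to\kappa$, we freely use $\varphi(\tau t)/\varphi(t)\to\tau^\kappa$ and the associated power bounds. This applies to $\ell'$ with $\kappa=-\beta$. We also use Landau's lemma: if a function converges at infinity and has a bounded second derivative, then its derivative tends to zero. In the variable $\log s$, it gives $s\e'/\e\to-1$.

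\section{Preliminaries and key tools}\label{sec:pre}
\subsection{A priori estimates}
With $t=\log(4/(\la r^2))$ and $y(t)=u(r)$, the equation becomes
\begin{equation}\label{ode}
y''+e^{-t}f(y)=0.
\end{equation}
Solutions of \eqref{p0} correspond to increasing concave solutions on $[T,\infty)$ with $y(T)=0$ and $\la=4e^{-T}$. We call these \emph{admissible}. For large $\mu$ there is exactly one, $y_\mu$, with limit $\mu$; its zero is denoted by $T_\mu$. Singular solutions correspond to unbounded admissible $y$. Where $y$ is large, we put
\[
S=g(y),\qquad\psi=S',\qquad\phi=e^{-t}f'(y)=e^{S-t}/\ell'(S).
\]
Then $\Phi_\mu=4\phi$, and \eqref{ode} reads
\begin{equation}\label{S}
S''=\e(S)\psi^2-\phi.
\end{equation}

\begin{lemma}\label{lem:apr}
There are $\delta,\eta\in(0,1)$ and $T_1$ such that the following holds for every admissible $y$. If $S(t^\sharp)\ge(1-\eta)t^\sharp$ for some $t^\sharp\ge T_1$, then
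\begin{equation}\label{D}
S\ge\delta t,\qquad0\le\psi\le3,\qquad\phi\le1
\end{equation}
on $[T_1,t^\sharp]$. If $y$ is unbounded, then \eqref{D} holds on $[T_1,\infty)$.
\end{lemma}
\begin{proof}
We have $y'\to0$, since otherwise $g(y)-t\to\infty$ and $y''\to-\infty$. The function $E=y'^2/2+e^{-t}F(y)\ge0$ satisfies $E'=-e^{-t}F(y)$, and hence $E\to0$. By l'H\^opital's rule $F/f\sim1/g'$, and $g'$ is eventually increasing. Therefore
\[
E(t)=\int_t^\infty|y''|\frac{F(y)}{f(y)}\le(1+o(1))\frac{y'(t)}{g'(y(t))},
\]
where $o(1)\to0$ as $y(t)\to\infty$, uniformly over all admissible solutions. Multiplying by $g'(y)^2$, we get $\psi^2/2+(1+o(1))\phi\le(1+o(1))\psi$, an inequality of the type used in \cite{AP}. Thus $\psi\le2+o(1)$ and $\phi\le\frac12+o(1)$.

Since $\int_0^1s^{-\beta}ds>2$, we can choose $\delta<1-\eta$ with
\[
K:=(1-\eta)\int_{\delta/(1-\eta)}^1s^{-\beta}ds>2.
\]
Suppose that $S\ge\delta t$ fails somewhere in $[T_1,t^\sharp]$. Then there are $T_1\le t'<t''$ with $S(t')=\delta t'$, $S(t'')=(1-\eta)t''$, and $\delta t\le S\le(1-\eta)t$ in between. On this interval $|y''|\le e^{-\eta t}$, while $y'(t')\ge\delta\ell'(\delta t')\ge t'^{-2}$. Hence $y'(t'')\sim y'(t')$ as $T_1\to\infty$. By concavity,
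\[
\psi(t'')\ge(1-o(1))\frac{\ell((1-\eta)t'')-\ell(\delta t'')}{t''\,\ell'((1-\eta)t'')}=K+o(1),
\]
which is impossible for large $T_1$. Finally, if $S<(1-\eta)t$ for all large $t$, then $y'\le e^{-\eta t}/\eta$ and $y$ is bounded.
\end{proof}

\subsection{The limit oscillator and the recurrence}
Let $x=X(\zeta)$ be the inverse of the smooth increasing map $\zeta=\operatorname{sgn}(x)\sqrt{2V(x)}$. Then $(e^X-1)X'=\zeta$. It follows that
\begin{equation}\label{X}
\begin{aligned}
&0<X'\le1,\quad e^XX'\le1+\zeta&&(\zeta\ge0),\\
&X'=|\zeta|+e^XX',\quad e^XX'\le C&&(\zeta\le0).
\end{aligned}
\end{equation}
With $X'$ evaluated at $\rho\sin\theta$, we have
\[
A(\rho)=\rho^2\int_0^{2\pi}X'\cos^2\theta\,d\theta,\qquad P(\rho):=\frac{A'(\rho)}\rho=\int_0^{2\pi}X'\,d\theta.
\]
Put $\varpi=d\log P/d\log A$.

\begin{lemma}\label{lem:toda}
We have $|(\zeta\partial_\zeta)^jX'|\le C_jX'$ for all $j$, and $P\asymp A/\rho^2\asymp1+\rho$. As $\rho\to0$, $A\sim\pi\rho^2$ and $\varpi\to0$. As $\rho\to\infty$, $P\sim2\rho$, $A\sim\frac23\rho^3$ and $\varpi\to\frac13$. Moreover $\varpi\ge0$.
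\end{lemma}
\begin{proof}
Let $\kappa(x)=2V/V'=2-2x/(e^x-1)$. Then $\kappa(X)=\zeta X'$, $\zeta\partial_\zeta=\kappa\partial_x$ and $\zeta X''=(\kappa'-1)X'$. The function $\kappa'$ is bounded and its derivatives decay exponentially. This gives the first claim. The asymptotic formulas follow from \eqref{X}, from $\rho P'=\int(\kappa'-1)X'd\theta$, and from $\kappa'(-\infty)=2$.

For the last claim we check Chicone's criterion \cite{C}. Since $X'^2=2V/V'^2$,
\[
\frac{X'''}{X'}=\Big(\frac V{V'^2}\Big)''=\frac{e^x(e^{2x}+4e^x-5-4xe^x-2x)}{(e^x-1)^4}.
\]
The bracket in the numerator vanishes at $0$ and has derivative $4e^x(\sinh x-x)$, so it is nonnegative. Thus $X'$ is convex and $P$ is nondecreasing.
\end{proof}

\begin{lemma}\label{lem:rec}
For $0<\tau<1$ we have $\tau^\beta\Lambda(\tau)<1$ and $(1+\tau^\beta)\Lambda(\tau)>2$. The sequences \eqref{rec} are well defined, $a_k$ decreases to $0$, and $ka_k\to3\beta/(2\beta-1)$.
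\end{lemma}
\begin{proof}
The function $\Lambda$ decreases from a value greater than $2$ to $\Lambda(1)=1$, and the first inequality is clear. For $\tau=e^{-2z}$,
\[
\Lambda=e^{\beta z}\Xi,\qquad\tau^\beta\Lambda=e^{-\beta z}\Xi,\qquad\Xi=\frac{\sinh((1-\beta)z)}{(1-\beta)\sinh z},
\]
where $\Xi=z/\sinh z$ if $\beta=1$. The second inequality says that $\Xi\cosh\beta z>1$. It is equivalent to $(2\beta-1)\sinh z>\sinh((2\beta-1)z)$ if $\beta<1$, and to $z>\tanh z$ if $\beta=1$. Both are true.

With $e^{-2z}=\tau_k/\tau_{k-1}$, we get $a_k>0$ and $a_{k-1}-a_k=4(\Xi\cosh\beta z-1)>0$. Hence $z\to0$ and $a_k\sim2\beta z\to0$. By Taylor's formula $a_{k-1}-a_k\sim\frac43\beta(2\beta-1)z^2$, so $a_k^{-1}-a_{k-1}^{-1}\to(2\beta-1)/(3\beta)$.
\end{proof}

\subsection{A reference singular solution}
Let $\Sigma(t)=t+O(\log t)$ be a $C^3$ function with $\Sigma'=1+O_1(1/t)$. Define $\omega>0$, $d$, $W$ and $b$ by
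\[
\omega^2=\e(\Sigma)\Sigma'^2-\Sigma''=\frac{e^{\Sigma-t+d}}{\ell'(\Sigma)},\qquad W=\frac1{\omega\ell'(\Sigma)^2},\qquad b=\frac{W'}W=2\e(\Sigma)\Sigma'-\frac{\omega'}\omega.
\]
Then $\omega^2\sim\beta/t$, and $\ell(\Sigma)$ solves \eqref{ode} exactly when $d=0$. In the unknowns $x=S-\Sigma$ and $v=x'/\omega$, equation \eqref{S} becomes
\begin{gather}
x'=\omega v,\qquad v'=-\omega V'(x-d)+bv+\omega R,\label{sys}\\
R=\e(S)v^2+\frac{\e(S)-\e(\Sigma)}{\omega^2}\Sigma'(\Sigma'+2\omega v)-e^{x-d}\Big(\frac{\ell'(\Sigma)}{\ell'(S)}-1\Big).\label{R}
\end{gather}
A singular solution was constructed under (G) in \cite{KK}. We give a short construction which yields the derivative estimates we need.

\begin{lemma}\label{lem:Y}
There is an unbounded admissible solution $Y$ such that $\Sigma=g(Y)$ satisfies
\[
\Sigma=t+O(\log t),\quad\Sigma'=1+O_1(1/t),\quad\omega'/\omega,\ b=O_1(1/t),\quad t\omega'/\omega\to-\tfrac12,\quad tb\to\nu.
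\]
\end{lemma}
\begin{proof}
Define $\Sigma_1$ by $\Sigma_1-\log(-\ell''(\Sigma_1))=t$. Then
\begin{equation}\label{S1}
(1+\e-\e'/\e)(\Sigma_1)\,\Sigma_1'=1,
\end{equation}
so $\Sigma_1'=1+O_2(1/t)$. For $\Sigma_1$ we have $e^d=\Sigma_1'^2-\Sigma_1''/\e(\Sigma_1)$ and $\omega^2=\e(\Sigma_1)e^d$. Hence $b\sim\nu/t$ and $d=O_1(t^{-n})$ with $n=1$. We keep the letter $n$ for later use.

Solve \eqref{sys} backwards from a large time $L$ with $x=d$ and $v=0$, and put $\rho^2=v^2+2V(x-d)$. While $\rho\le1$ we have $|R|\le C(\rho+|d|)/t$, and
\[
\rho\rho'=bv^2+\omega vR-d'V'(x-d)\ge-C\rho\,(t^{-3/2}\rho+t^{-n-1}).
\]
Gronwall's inequality gives $\rho\le Ct^{-n}$ between a fixed large time and $L$. Letting $L\to\infty$ along a sequence, we obtain a solution with
\begin{equation}\label{xn}
x=O(t^{-n}),\qquad x'=O(t^{-n-1/2}),\qquad x''=O(t^{-n-1}).
\end{equation}
Put $\Sigma=\Sigma_1+x$ and $Y=\ell(\Sigma)$. By concavity, $Y$ continues backwards until it vanishes. For this $\Sigma$ we have $d=0$, and so
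\[
2\omega'/\omega=(1+\e(\Sigma))\Sigma'-1=O_1(1/t).
\]
By \eqref{S1} and \eqref{xn}, this equals $(\e'/\e)(\Sigma_1)\Sigma_1'+O(t^{-3/2})\sim-1/t$. The claims on $b$ follow.
\end{proof}

From now on $\Sigma,\omega,W,b$ refer to $Y$, so that $d=0$. The zero of $Y$ is $T_*$, and $\la^*=4e^{-T_*}$.

\subsection{Polar coordinates}
For a solution $y\ne Y$, write $x=X(\zeta)$ with $\zeta=\rho\sin\theta$, and $v=\rho\cos\theta$, where $\rho>0$. Define
\[
J=\frac{A(\rho)}{W(t)},\qquad\alpha=\frac{1+\rho}{\sqrt t},\qquad\hat a=2\omega\rho.
\]
We call $J$ the \emph{action}. With $\cB=X'(bv/\omega+R)/\rho$, system \eqref{sys} becomes
\[
\theta'=\frac\omega{X'}(1-\cB\sin\theta),\qquad\frac{\rho'}\rho=\frac\omega{X'}\cB\cos\theta.
\]
Let $\cD$ be the set of states with $t\ge T_1$ which satisfy \eqref{D}; we enlarge $T_1$ when necessary. In $\cD$ we have $\delta t\le S\le t$ and $\phi\asymp\omega^2e^x$. Hence $\omega^2\rho^2=x'^2+2\omega^2V(x)$ is bounded, and so is $\alpha$. Conversely, every state with small $\alpha$ lies in $\cD$, because $|x|\le C\alpha^2t$, $|x'|\le C\alpha$ and $\omega^2e^x\le C\alpha^2$.

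\begin{lemma}\label{lem:B}
In $\cD$ we have
\[
\cB=\frac b\omega X'\cos\theta+O(\alpha^2),\qquad|\cB|\le C\frac{1+X'}{\sqrt t},\qquad1-\cB\sin\theta\ge c.
\]
\end{lemma}
\begin{proof}
By \eqref{R}, $|R|\le C(\rho^2+|x|(1+e^x))/t$. We have $x\le\rho$ if $x\ge0$, and $|x|\le C\rho(1+\rho)$ if $x\le0$. In both cases \eqref{X} gives $|X'R/\rho|\le C(1+X')(1+\rho)/t$. This proves the first two claims.

If $x\ge-\delta't$ with $\delta'$ small, then $X'\le C+\sqrt{2\delta't}$ and $|\cB|\le\frac12$. Suppose that $x\le-\delta't$, and put $\sigma=S/t\in[\delta,1-\delta'/2]$. Then $\phi$ is exponentially small. As $t\to\infty$, we have $tx''=\beta\psi^2/\sigma+o(1)$, $x'=\psi-1+o(1)$ and $\kappa(x)/t=-2(1-\sigma)+o(1)$. Therefore
\begin{align*}
\omega^2\rho^2(1-\cB\sin\theta)&=x'^2-\kappa(x)\Big(x''-\frac{\omega'}\omega x'\Big)\\
&=(1-\sigma)\Big[\frac{(1-\psi)^2}{1-\sigma}+\frac{2\beta\psi^2}\sigma-(1-\psi)\Big]+o(1).
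\end{align*}
Since $2\beta>1$, the Cauchy--Schwarz inequality shows that the bracket is at least $\psi$. It is also positive for $\psi=0$. By compactness it is bounded below by a positive constant, and the last claim follows because $\omega\rho\le C$.
\end{proof}

Thus $\theta'\ge c/t$ in $\cD$, and we may use $\theta$ as the independent variable:
\begin{equation}\label{th}
\frac{d\log t}{d\theta}=\frac{X'}{\omega t(1-\cB\sin\theta)},\qquad\frac{d\log\rho}{d\theta}=\frac{\cB\cos\theta}{1-\cB\sin\theta}.
\end{equation}
Both right-hand sides are $O(\alpha)$. A \emph{turn} is an interval on which $\theta$ changes by $2\pi$.

\section{The action and the singular solution}\label{sec:act}
We first describe one turn of arbitrary amplitude. This is the bounce of \cite{MM}.

\begin{lemma}\label{lem:turn}
Consider an arc of a solution $y\neq Y$ which lies in $\cD$.
\begin{enumerate}
\item[(i)] If $x\ge0$ on the arc, then $\log t$ and $\log\hat a$ vary on it by $O(t^{-1/2})$.
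\item[(ii)] If the arc joins consecutive zeros $t'<t''$ of $x$, and $x<0$ between them, then $\tau=t'/t''\ge c$. Moreover, uniformly as $t'\to\infty$,
\[
1+\hat a(t'')/2=\Lambda(\tau)+o(1),\qquad1-\hat a(t')/2=\tau^\beta\Lambda(\tau)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\theta$ varies by at most $\pi$. For $x\ge0$ we have $X'\le1$, so the right-hand sides of \eqref{th} are $O(t^{-1/2})$. This gives (i). In (ii), they are bounded, which gives $\tau\ge c$. By \eqref{X},
\[
\int_{t'}^{t''}\phi\,dt\le C\int\omega e^xX'\,d\theta\le Ct'^{-1/2}.
\]
Since $|y''|=\ell'(S)\phi$, the slope $y'$ differs by $o(\ell'(t''))$ from
\[
\frac{Y(t'')-Y(t')}{t''-t'}=\ell'(t'')(\Lambda(\tau)+o(1)).
\]
At $t'$ and $t''$ we have $y'/\ell'(\Sigma)=\Sigma'-\hat a/2$ and $\Sigma'+\hat a/2$, respectively.
\end{proof}

Next we consider small $\alpha$. Put $\gamma=P(\rho)/(\omega t)$, so that $\gamma\asymp\alpha$.

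\begin{lemma}\label{lem:avg}
Let $\alpha$ be small at a state with angle $\theta_0$. Then $\log t$, $\log\rho$ and $\log J$ vary by $O(\alpha)$ for $|\theta-\theta_0|\le2\pi$. The map from the angle $\theta_0$ to the angle $\theta_0-2\pi$ has the form
\begin{equation}\label{map}
(\log t,\log J)\mapsto(\log t-\gamma,\ \log J)+O(\alpha^2).
\end{equation}
\end{lemma}
\begin{proof}
Put $\mathbf z=(\log t,\log\rho)$. By Lemma \ref{lem:B}, \eqref{th} reads
\[
\frac{d\mathbf z}{d\theta}=\mathbf F(\theta,\mathbf z)+O(\alpha^2),\qquad\mathbf F=\Big(\frac{X'}{\omega t},\ \frac b\omega X'\cos^2\theta\Big).
\]
By Lemmas \ref{lem:toda} and \ref{lem:Y}, $\mathbf F=O_1(\alpha)$ uniformly in $\theta$. Also, $\alpha$ changes by a bounded factor when $\mathbf z$ changes by a bounded amount. Hence $\mathbf z(\theta)-\mathbf z(\theta_0)=O(\alpha)$. Freezing $\mathbf z$ in $\mathbf F$, we get
\[
\mathbf z(\theta_0-2\pi)-\mathbf z(\theta_0)=-\Big(\frac P{\omega t},\ \frac{bA}{\omega\rho^2}\Big)+O(\alpha^2).
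\]
The gradient of $\log J$ with respect to $\mathbf z$ is $(-tb,\rho^2P/A)$. It is $O_1(1)$ and orthogonal to the main term above.
\end{proof}

\begin{proposition}\label{prop:ad}
There are $\alpha_1>0$ and $T_2\ge T_1$ with the following property. If $y\ne Y$ solves \eqref{ode} and $\alpha(t'')\le\alpha_1$ for some $t''\ge T_2$, then for $T_2\le t\le t''$,
\begin{gather}
\alpha(t)\le C\Big(t^{-1/2}+\alpha(t'')(t/t'')^{(2\beta-1)/6}\Big),\label{al}\\
\Big|\log\frac{J(t)}{J(t'')}\Big|\le C\big(t^{-1/2}+\alpha(t'')\big).\label{ad}
\end{gather}
\end{proposition}
\begin{proof}
Let $\alpha_0$ be small, and suppose that $\alpha\le\alpha_0$ on $[t,t'']$. On each full turn, $\log t$ changes by an amount comparable to $\alpha$, and $\log J$ changes by $O(\alpha^2)$. Summing, and allowing for one incomplete turn, we get
\begin{equation}\label{sum}
\Big|\log\frac{J(t)}{J(t'')}\Big|\le C\alpha(t)+C\int_t^{t''}\frac{\alpha(s)}s\,ds.
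\end{equation}
In particular $J(t)\le CJ(t'')(t''/t)^{C\alpha_0}$. By Lemma \ref{lem:toda},
\[
\alpha^3\asymp t^{-3/2}+JWt^{-3/2},
\]
and the logarithmic derivative of $Wt^{-3/2}$ is asymptotic to $(2\beta-1)/t$. If $\alpha_0$ is small and $T_2$ is large, this yields \eqref{al}. For $\alpha_1$ small and $T_2$ large, the right-hand side of \eqref{al} is less than $\alpha_0$. By continuity, \eqref{al} therefore holds on all of $[T_2,t'']$. Inserting it in \eqref{sum} gives \eqref{ad}.
\end{proof}

\begin{proof}[Proof of the uniqueness in Theorem \ref{thm:uni}]
Suppose that $y\ne Y$ is admissible and unbounded. By Lemma \ref{lem:apr} it stays in $\cD$ for $t\ge T_1$. Hence $\theta\to\infty$, and $x$ has arbitrarily large zeros. Let $a^*<\infty$ be the upper limit of $\hat a$ along these zeros.

Assume that $a^*>0$. By Lemma \ref{lem:turn}(i), there are zeros $t'\to\infty$ with $x'(t')<0$ and $\hat a(t')\to a^*$. Let $t''$ be the next zero. We may assume that $t'/t''\to\tau\in(0,1]$. By Lemma \ref{lem:turn}(ii), $\tau^\beta\Lambda(\tau)=1-a^*/2$, so $\tau<1$. Then $\hat a(t'')\to2\Lambda(\tau)-2>a^*$ by Lemma \ref{lem:rec}, a contradiction.

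Thus $a^*=0$, and $\alpha(t'')\to0$ along the zeros $t''$ of $x$. By \eqref{ad},
\[
0<J(T_2)\le CJ(t'')\le C\,\frac{t''^{3/2}}{W(t'')}\to0,
\]
since $\nu>3/2$. This is impossible.
\end{proof}

\section{The sequence of bubbles}\label{sec:bub}
In this section $y=y_\mu$ and $M=g(\mu)$, so that $\cJ(\mu)=M\ell'(M)^2$. All limits are taken as $\mu\to\infty$ unless stated otherwise.

\subsection{The first bubbles}
The following lemma recovers the case of fixed $k$, which is due to \cite{N,N1}, in our coordinates.

\begin{lemma}\label{lem:first}
For large $\mu$, the function $x$ has a largest critical point $t_0$, which depends continuously on $\mu$. We have $x(t_0)>0$, and $x$ decreases to $-\infty$ on $(t_0,\infty)$. The solution lies in $\cD$ on $[T_1,t_0]$. Normalize $\theta(t_0)=\pi/2$ and define $t_k$ by $\theta(t_k)=\pi/2-2\pi k$. Then for each fixed $k\ge0$,
\[
t_k/M\to\tau_k,\qquad\hat a(t_k)\to a_k.
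\]
\end{lemma}
\begin{proof}
Put $\hat y(s)=g'(\mu)\big(y(M+\log g'(\mu)+s)-\mu\big)$ and $Z_M(w)=g(\mu+w\ell'(M))-M$. Then
\begin{equation}\label{vol}
\int_0^{Z_M(w)}\frac{\ell'(M+z)}{\ell'(M)}\,dz=w,\qquad\hat y(s)=-\int_s^\infty(s'-s)e^{-s'+Z_M(\hat y(s'))}\,ds'.
\end{equation}
The first identity shows that $Z_M(w)\to w$ in $C^2_{\rm loc}$. Hence $\hat y\to-2\log(1+e^{-s}/2)$ in $C^2$ on every half-line $[s_0,\infty)$. Consequently $\psi\to2/(1+2e^s)$ in $C^1$ on such half-lines.

Since $\Sigma'=1+O_1(1/t)$, the function $x'=\psi-\Sigma'$ has a simple last zero
\[
t_0=M+\log g'(\mu)-\log2+o(1),
\]
and $x'<0$ after it. At $t_0$ we have $S=M+O(1)$ and $\phi\to\frac12$. Thus $\omega^2e^x\to\frac12$ and $\hat a^2=8\omega^2V(x)\to4$. Lemma \ref{lem:apr} applies with $t^\sharp=t_0$. The claim for $k\ge1$ follows by induction from Lemma \ref{lem:turn} and \eqref{rec}.
\end{proof}

The point $t_k$ is the unique maximum point of $x$ in the $k$th component of $\{x>0\}$, counted from infinity. So it corresponds to $r_k$.

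\subsection{The action of a large solution}
Whenever $\rho\to\infty$ and $t\to\infty$, Lemma \ref{lem:toda} gives
\begin{equation}\label{Jhard}
J\sim\tfrac23\rho^3\omega\,\ell'(t)^2\sim\frac{\hat a^3\,t\,\ell'(t)^2}{12\beta}.
\end{equation}

\begin{lemma}\label{lem:J}
The limit $c_\beta\in(0,\infty)$ exists. Put $J_\mu=c_\beta\cJ(\mu)/(12\beta)$. For every fixed $T\ge T_2$ and every large fixed $K$,
\begin{equation}\label{Jmu}
\limsup_{\mu\to\infty}\ \sup_{T\le t\le t_K}\Big(\alpha(t)+\Big|\log\frac{J(t)}{J_\mu}\Big|\Big)\le C(T^{-1/2}+a_K).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:first} and \eqref{Jhard},
\[
\frac{J(t_K)}{\cJ(\mu)}\to\frac{a_K^3\tau_K^{1-2\beta}}{12\beta},\qquad\alpha(t_K)\to\frac{a_K}{2\sqrt\beta}.
\]
Apply \eqref{ad} with $t''=t_K$ and $t=t_{K'}$, where $K'>K$, and let $\mu\to\infty$. We find that the values of $\log(a_k^3\tau_k^{1-2\beta})$ at $K$ and $K'$ differ by at most $Ca_K$. So they form a Cauchy sequence. Now \eqref{Jmu} follows from Proposition \ref{prop:ad}.
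\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{thm:uni}]
By \eqref{Jmu}, $\rho(T_2)^2\asymp J_\mu\to0$. Extend $f$ to a $C^1$ function on $\mathbb R$. By continuous dependence, $y_\mu\to Y$ in $C^2_{\rm loc}$ on a neighbourhood of $[T_*,\infty)$. Since $Y'(T_*)>0$, we have $T_\mu\to T_*$.
\end{proof}

On a bounded interval, $y_\mu-Y$ solves a linear equation with bounded coefficients, so it has a bounded number of zeros. Hence, for each fixed $T\ge T_2$,
\begin{equation}\label{Nth}
N(\mu)=-\frac{\theta(T;\mu)}{2\pi}+O(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:bub}}
Define
\[
\bar\rho(t)=A^{-1}(J_\mu W(t)),\qquad\cN(t)=\int_t^\infty\frac{\omega(s)}{P(\bar\rho(s))}\,ds,
\]
and define $\bar t$ by $J_\mu W(\bar t)=1$. Since $W\sim\sqrt{t/\beta}\,\ell'(t)^{-2}$, we have
\begin{equation}\label{tbar}
\bar t\sim(12\beta^{3/2}/c_\beta)^{1/\nu}s_\mu.
\end{equation}

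\begin{lemma}\label{lem:N}
Let $t=t(\mu)\ge T_2$. If $t/\bar t\to\xi\in[0,\infty)$, then
\begin{equation}\label{N1}
\cN(t)\sim\nu^{-1}\sqrt{\beta\bar t}\ I(A^{-1}(\xi^\nu)).
\end{equation}
If $t/\bar t\to\infty$, then
\begin{equation}\label{N2}
\cN(t)\sim\frac{3\beta}{2\beta-1}\cdot\frac1{2\omega(t)\bar\rho(t)}.
\end{equation}
Finally, if $k=k(\mu)\to\infty$ and $t_k\ge T_2$, then $k\sim\cN(t_k)$.
\end{lemma}
\begin{proof}
We have $J_\mu W(s\bar t)\to s^\nu$. After the scaling $t=s\bar t$, the integrand divided by $\sqrt{\bar t}$ is at most $Cs^{-1/2}\min(1,s^{-\nu'/3})$ for any $\nu'\in(\frac32,\nu)$. By dominated convergence,
\[
\frac{\cN(t)}{\sqrt{\beta\bar t}}\to\int_\xi^\infty\frac{ds}{\sqrt s\,P(A^{-1}(s^\nu))}.
\]
The substitution $s^\nu=A(\rho)$, with $A'=\rho P$, gives \eqref{N1}. If $t/\bar t\to\infty$, the integrand of $\cN$ is asymptotic to $\omega/(2\bar\rho)$, which varies regularly with exponent $-\frac12-\frac\nu3$. As $\frac\nu3-\frac12=\frac{2\beta-1}3$, this gives \eqref{N2}.

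Now fix $T$ and $K$ large. By \eqref{map} and \eqref{Jmu}, each turn in $[T,t_K]$ contributes $1+O(T^{-1/2}+a_K)+o(1)$ to the integral defining $\cN$. The intervals $[T_2,T]$ and $[t_K,\infty)$ contain a bounded number of turns. They also make a bounded contribution to $\cN$; for the second one, use \eqref{N2} and $\bar\rho(t_K)\asymp\rho(t_K)$. Let $\mu\to\infty$, and then $T,K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bub}]
Apply Lemma \ref{lem:N} to the largest $k$ with $t_k\ge T_2$. By \eqref{Nth},
\[
N(\mu)\sim\nu^{-1}\sqrt{\beta\bar t}\,I(0).
\]
Together with \eqref{tbar}, this is \eqref{count}.

The integral in \eqref{energy} equals $2\int_{T_\mu}^\infty e^{-t}f'(y)\,dt$. The part over $[T_\mu,T_2]$ is bounded. The part over $[t_0,\infty)$ is at most $2g'(\mu)y'(t_0)=O(1)$. On $[T_2,t_0]$, \eqref{S} gives
\[
\phi=\e(\Sigma)\Sigma'-\psi'+O(\alpha/t),
\]
and $\int_{T_2}^{t_0}\alpha\,dt/t\le C$ by \eqref{al} and Lemma \ref{lem:first}. Since $\int_{T_2}^{t_0}\e(\Sigma)\Sigma'\,dt=\log g'(\mu)+O(1)$, we obtain \eqref{energy}.

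(i) By passing to subsequences, we may assume that $k$ is fixed or that $k\to\infty$. We claim that
\begin{equation}\label{claim}
\rho(t_k)\to\infty,\qquad\hat a(t_k)\sim a_k,\qquad t_k\ell'(t_k)^2\sim\tau_k^{1-2\beta}\cJ(\mu).
\end{equation}
For fixed $k$, this is Lemma \ref{lem:first}. Let $k\to\infty$. Then $\cN(t_k)\sim k=o(\sqrt{\bar t})$, so $t_k/\bar t\to\infty$. By \eqref{Jmu}, $J(t_k)\sim J_\mu$ and $\rho(t_k)\sim\bar\rho(t_k)\to\infty$. Now \eqref{N2} and Lemma \ref{lem:rec} give
\[
\hat a(t_k)\sim\frac{3\beta}{(2\beta-1)k}\sim a_k.
\]
The last formula in \eqref{claim} then follows from \eqref{Jhard} and the definition of $c_\beta$. Since $S(t_k)=t_k+O(\log t_k)$, it gives the last formula in (i).

In $\cD$ we have
\[
x''=-\phi+O(1/t),\qquad\phi=\omega^2e^x\,\ell'(\Sigma)/\ell'(S).
\]
Also $e^{x(t_k)}\sim\rho(t_k)^2/2$. Hence $\tilde x(s)=x(t_k+2s/\hat a(t_k))-x(t_k)$ satisfies $\tilde x(0)=\tilde x'(0)=0$ and $\tilde x''=-\frac12e^{\tilde x}+o(1)$ for bounded $s$. Thus $e^{\tilde x}\to\cosh^{-2}(s/2)$, and
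\[
a_k^{-2}\Phi_\mu(r_ke^{-s/a_k})\to\tfrac12\cosh^{-2}(s/2).
\]
This is the first formula in (i). Finally, integrate $x''$ between the two zeros of $x$ adjacent to $t_k$. By Lemma \ref{lem:turn}(i),
\[
\int\phi\,dt=(1+o(1))\hat a(t_k)+O(t_k^{-1/2})\sim a_k,
\]
because $\rho(t_k)\to\infty$. This is the second formula.

(ii) By Lemma \ref{lem:N}, $t_k/\bar t\to A(\varrho)^{1/\nu}$, and by \eqref{Jmu}, $\rho(t_k)\to\varrho$. In the time $s=\omega(t_k)(t-t_k)$, system \eqref{sys} converges to $w''+e^w=1$. Since $\Phi_\mu\sim4\omega^2e^x$, $2\omega(t_k)d_k\to1$ and $w$ is even, the claim follows.
\end{proof}

\section{Oscillation of the bifurcation diagram}\label{sec:osc}
\subsection{Proof of Theorem \ref{thm:rate}}
For a solution $\chi$ of the linearized equation $\chi''+e^{-t}f'(Y)\chi=0$, put
\[
\xi=\frac\chi{\ell'(\Sigma)},\qquad e_t(\chi)=\Big(\xi(t),\frac{\xi'(t)}{\omega(t)}\Big),\qquad\cQ_t(\chi)=\frac{\pi|e_t(\chi)|^2}{W(t)}.
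\]
Consider the solution of \eqref{ode} with the Cauchy data of $Y+z\chi$. At each fixed time, $(\zeta,v)=ze_t(\chi)+o(z)$ and $J=z^2\cQ_t(\chi)+o(z^2)$ as $z\to0$. So \eqref{ad} gives
\[
|\log(\cQ_t(\chi)/\cQ_{t''}(\chi))|\le Ct^{-1/2}
\]
for $\chi\ne0$ and large $t\le t''$. Hence $\cQ_t$ converges to a positive definite quadratic form $\cQ$.

By \eqref{Jmu}, the functions $(y_\mu-Y)/\sqrt{J_\mu}$ are locally bounded in $C^2$. Each of their limit points $\chi$ solves the linearized equation. Letting $K\to\infty$ in \eqref{Jmu}, we get $|\log\cQ_T(\chi)|\le CT^{-1/2}$ for every $T\ge T_2$. Thus $\cQ(\chi)=1$.

Choose a $\cQ$-orthonormal basis $\chi_1,\chi_2$ with $\chi_1(T_*)>0$ and $\chi_2(T_*)=0$. Fix any $T\ge T_2$. Let $\Theta(\mu)$ be a continuous polar angle of the vector $(\zeta,v)(T;\mu)$ in the basis $e_T(\chi_1),e_T(\chi_2)$. With the appropriate sign of $\chi_2$, it is an increasing function of $-\theta(T;\mu)$, and it differs from $-\theta(T;\mu)$ by a bounded amount. By \eqref{Nth}, $\Theta=2\pi N(\mu)+O(1)$. By the previous paragraph,
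\[
y_\mu-Y=\sqrt{J_\mu}\,\big(\chi_1\cos\Theta+\chi_2\sin\Theta+o(1)\big)
\]
locally uniformly. Evaluating at $T_\mu$ and using $\la=4e^{-T_\mu}$, we obtain \eqref{rate} with
\[
B=\la^*\Big(\frac{c_\beta}{12\beta}\Big)^{1/2}\frac{\chi_1(T_*)}{Y'(T_*)}>0.\qquad\qed
\]

\subsection{Derivatives with respect to the height}
For the rest of this section we assume (G$_\infty$). The symbol $O_\infty$ means $O_m$ for every $m$.

\begin{lemma}\label{lem:sm}
We have $\Sigma'=1+O_\infty(1/t)$. In $\cD$, the right-hand sides of \eqref{th} are $O_\infty(\alpha)$, uniformly in $\theta$. In Lemma \ref{lem:avg}, the variations are $O_\infty(\alpha)$ and the error in \eqref{map} is $O_\infty(\alpha^2)$.
\end{lemma}
\begin{proof}
Start from $\Sigma_1$, and define $\Sigma_{n+1}=\Sigma_n+d_n$, where $d_n$ is the function $d$ associated with $\Sigma_n$. Then
\[
e^{d_{n+1}}=(\ell\circ\Sigma_{n+1})''/(\ell\circ\Sigma_n)''.
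\]
Since $-(\ell\circ\Sigma_n)''\asymp\ell'(t)/t$, induction gives $d_n=O_\infty(t^{-n})$. The proof of Lemma \ref{lem:Y}, applied to $\Sigma_n$, produces an unbounded solution satisfying \eqref{xn}. By uniqueness it is $Y$.

Write \eqref{sys} as $x''=\mathcal F(t,x,x')$, with $x=\Sigma-\Sigma_n$. All partial derivatives of $\mathcal F$ are bounded for $|x|,|x'|\le1$, and $\mathcal F(t,0,0)=O_\infty(t^{-n})$. By differentiation, every derivative of $x$ is $O(t^{-n})$. As $n$ is arbitrary, $\Sigma'=1+O_\infty(1/t)$. Hence $\omega'/\omega$ and $b$ are $O_\infty(1/t)$.

By Lemma \ref{lem:toda}, the functions $X'$, $x/\rho$ and $e^xX'=X'+\zeta$ are $O_\infty(1+\rho)$. In $\cD$, Taylor's formula gives
\[
\e(S)-\e(\Sigma)=x\,O_\infty(t^{-2}),\qquad\ell'(\Sigma)/\ell'(S)-1=x\,O_\infty(t^{-1}).
\]
Thus $X'R/\rho=O_\infty(\alpha^2)$ by \eqref{R}. With $1-\cB\sin\theta\ge c$, this proves the claim on \eqref{th}.

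For small $\alpha$, we get $d\mathbf z/d\theta=\mathbf F+O_\infty(\alpha^2)$ with $\mathbf F=O_\infty(\alpha)$. Gronwall's inequality for the variational equations gives $\mathbf z(\theta)-\mathbf z(\theta_0)=O_\infty(\alpha)$. The rest of the proof of Lemma \ref{lem:avg} then applies with $O_\infty$ in place of $O$. Note that the change of coordinates between $\mathbf z$ and $(\log t,\log J)$ has bounded derivatives in both directions.
\end{proof}

\begin{lemma}\label{lem:graph}
There are $K$, $T_3$ and $C$ such that the following holds for all large $\mu$ and all $k\ge K$ with $t_k\ge T_3$. We have $\partial_\mu t_k>0$, and the curve $\mu\mapsto(\log t_k,\log J(t_k))$ is locally a graph whose slope $\sigma_k$ and second derivative $q_k$ are bounded by $C$.
\end{lemma}
\begin{proof}
\emph{Step 1: fixed $K$.} By \eqref{vol}, $Z_M(w)-w$ and $\hat y(s)+2\log(1+e^{-s}/2)$ are $O_\infty(1/M)$ as functions of $M$. This holds locally uniformly in $w$ and $s$, together with all derivatives in these variables. The implicit function theorem gives
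\[
t_0=M+\log g'(\mu)-\log2+O_\infty(1/M),\qquad\phi(t_0)=\tfrac12+O_\infty(1/M).
\]
At $t_0$ we have $\omega^2e^x=\phi\,\ell'(S)/\ell'(\Sigma)$ and $\rho^2=2V(x)$. It follows that $\log t_0$ and $\log\rho(t_0)$ have bounded derivatives of all positive orders with respect to $\log M$. By Lemma \ref{lem:sm} and the variational equations of \eqref{th}, so do $\log t_K$ and $\log J(t_K)$.

The functions $\log(t_K/M)$ and $\log(J(t_K)/\cJ(\mu))$ converge. By Landau's lemma, their derivatives with respect to $\log M$ tend to zero. Hence $\partial_\mu t_K>0$, $q_K$ is bounded, and
\[
\sigma_K\to\sigma_*:=1-2\beta=\tfrac32-\nu<0.
\]

\emph{Step 2: one turn.} In the coordinates $(\log t,\log J)$, the partial derivatives of $\log\gamma$ are $\nu\varpi-\frac12+o(1)$ and $\varpi$. Put $G=\varpi(\nu+\sigma_k)-\frac12$. Differentiating \eqref{map} along the curve, we get
\begin{align*}
d\log t_{k+1}/d\log t_k&=1-\gamma(G+o(1)),\\
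\sigma_{k+1}&=\sigma_k\big[1+\gamma(G+o(1))\big]+O(\gamma^2),\\
q_{k+1}&=q_k\big[1+\gamma(2G+\varpi\sigma_k+o(1))\big]+O(\gamma).
\end{align*}
Here $o(1)\to0$ as $\alpha\to0$, and the errors depend only on a bound for $|\sigma_k|$. The first line shows that the curve remains a graph, with the same orientation.

\emph{Step 3: induction.} Fix $L$ large. We distinguish three ranges, in which \eqref{Jmu} controls $\rho$ and $\alpha$.

Let $L\bar t\le t_k\le t_K$. If $L$ and $K$ are large, then $\varpi$ is close to $\frac13$ and $\alpha$ is small. So $G$ is close to $(\sigma_k-\sigma_*)/3$. As $\sigma_*<0$, the interval $|\sigma-\sigma_*|\le|\sigma_*|/4$ is invariant. On this interval $2G+\varpi\sigma_k\le-c$, so $|q_{k+1}|\le(1-c\gamma)|q_k|+C\gamma$. Thus $q_k$ stays bounded.

Let $\bar t/L\le t_k\le L\bar t$. In this range $\sum\gamma\le C\log L$ and $\sum\gamma^2\to0$. While $\sigma_k<0$, we have $G\le C$, because $0\le\varpi\le C$. So $|\sigma_k|$ grows at most by a factor depending on $L$, up to an error $o(1)$. Then $G$ is also bounded below, and $|\sigma_k|$ decreases at most by such a factor. Hence $-C_L\le\sigma_k\le-1/C_L$ throughout this range, and $q_k$ stays bounded.

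Finally, let $T_3\le t_k\le\bar t/L$. Here $\varpi$ is small if $L$ is large. For all $\sigma_k\le1$, both $G$ and $2G+\varpi\sigma_k$ are then at most $-\frac14$. Choose $T_3$ so large, depending on $C_L$, that $\alpha$ is small in this range. Then $[-C_L,1]$ is invariant for $\sigma_k$, and again $|q_{k+1}|\le(1-c\gamma)|q_k|+C\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}
Fix $T\ge T_3$ large. The state at time $T$ is less than one turn away from some $t_k\ge T$. By Lemmas \ref{lem:sm} and \ref{lem:graph}, near this state we have $\partial_\mu t>0$ at fixed $\theta$, and the family of solutions can be written as
\[
\log\rho=\mathcal R(\theta,s),\qquad s=\log t,\qquad|\mathcal R_s|+|\mathcal R_{ss}|\le C,
\]
with $C$ independent of $T$. In particular $\partial_\mu\theta(T;\mu)<0$, so we may use $\theta=\theta(T;\mu)$ as the parameter of the curve.

Let $F_1,F_2$ be the right-hand sides of \eqref{th}. Then $\mathcal R_\theta=F_2-F_1\mathcal R_s$. For $\rho\le1$, the functions $F_i$ and their first derivatives in $(\theta,\mathbf z)$ are $O(t^{-1/2})$. Differentiating first in $s$ and then in $\theta$, we find that $\mathcal R_\theta$, $\mathcal R_{\theta s}$ and $\mathcal R_{\theta\theta}$ are $O(T^{-1/2})$.

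Near the origin, $\la$ is a $C^2$ function of $(\zeta,v)(T)$. Its differential at the origin is nonzero, since $\chi_1(T_*)\ne0$. Hence there are $c_T>0$ and $\theta_*$ such that, for $i=0,1,2$,
\[
\frac{d^i}{d\theta^i}(\la-\la^*)=c_T\,\rho\,\Big[\frac{d^i}{d\theta^i}\cos(\theta-\theta_*)+O(T^{-1/2})+o(1)\Big].
\]
For large $T$ and $\mu$, there is thus exactly one critical point near each point of $\theta_*+\pi\mathbb Z$, and it is nondegenerate. There is exactly one zero near each point of $\theta_*+\pi/2+\pi\mathbb Z$, and it is simple. There are no other critical points or zeros. By \eqref{Nth}, $j\sim2N(\mu_j)$.

Define $\Theta$ with this value of $T$. The zeros of $\cos\Theta$ are those of $\cos(\theta-\theta_*)$. Between two consecutive ones, $N(\mu)$ changes by $O(1)$, so $\cJ(\mu)$ changes by a factor $1+o(1)$ by \eqref{count}. By \eqref{rate}, the maximum of $|\la-\la^*|$ on this interval is $(B+o(1))\sqrt{\cJ}$. It is attained in the interior, hence at the critical point. This proves (i).

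The values $\la(\mu_j)$ lie alternately above and below $\la^*$. A turning point on the same side as $\la$ yields two solutions if it is farther from $\la^*$ than $\la$ is, one if it is equally far, and none otherwise. So (ii) follows from (i) and \eqref{count}.

For (iii), Sturm's theorem shows that the index is the number of zeros of $\partial_\mu y_\mu$ in $(T_\mu,\infty)$. Only $O(1)$ of them lie below $T$. The number of the others is $-\vartheta/\pi+O(1)$, where $\vartheta(\mu)$ is the Pr\"ufer angle of $\partial_\mu y_\mu$ at $T$, normalized at $t=\infty$. This angle is continuous in $\mu$. The Cauchy data of $\partial_\mu y_\mu$ at $T$ are the image of $\partial_\mu(\zeta,v)$ under orientation-preserving linear maps, which converge to an invertible map. Since $\mathcal R_\theta$ is small, the direction of $\partial_\mu(\zeta,v)$ has angle $\theta+O(1)$. Therefore $\vartheta=\theta(T;\mu)+O(1)$, and \eqref{Nth} completes the proof.\qed

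\section{Remarks on the hypotheses}\label{sec:opt}
\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
We have $F\log F/f\sim g/g'$ and $(g/g')'\to1-\beta$. So \eqref{sub} holds if $\beta<1/2$. For $f=u^me^{u^2}$, the expression in \eqref{sub} is $O(u^{-1}\log u)$.

Consider the Pohozaev function $\Pi=y'(y-ty')-2te^{-t}F(y)$. It satisfies
\[
\Pi'=|y''|\Big(2(t-1)\frac{F(y)}{f(y)}-y\Big).
\]
Let $u_0$ be large, put $t_0=3\log F(u_0)$, and take Cauchy data at $t_0$ close to $y=u_0$, $y'=u_0/(2t_0)$. The energy $E=y'^2/2+e^{-t}F(y)$ decreases and is initially less than $1$, so $t\ge\log F(y)$. By \eqref{sub} and the boundedness of $F/f$ at infinity, $\Pi'\ge-C|y''|$ as long as $y'>0$. Hence
\[
yy'\ge\Pi\ge\Pi(t_0)-Cy'(t_0)>0,
\]
because $\Pi(t_0)$ is close to $u_0^2/(4t_0)-2t_0e^{-2t_0/3}$. So $y'$ never vanishes and $y\to\infty$. By concavity, $y$ has a zero to the left of $t_0$. Thus an open set of Cauchy data yields singular solutions.
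\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
We make the linearized equation resonant, following von Neumann and Wigner \cite{NW}. Let $\beta=1-1/p$ and $\vartheta=2\sqrt{\beta t}$. Put
\[
\eta(\vartheta)=\cos\vartheta\,\exp\Big(-\int_1^\vartheta s^{-1/2}\cos^2s\,ds\Big),\qquad\chi(t)=t^{1/4}\eta(\vartheta).
\]
The exponential factor is comparable to $e^{-\sqrt\vartheta}$. A computation gives $\eta''+(1+q)\eta=0$ with a smooth function $q=-2\vartheta^{-1/2}\sin2\vartheta+O(1/\vartheta)$. Hence
\[
\chi''+Q\chi=0,\qquad Q=\frac\beta t(1+q)+\frac3{16t^2}.
\]
We have $Q=\beta/t+O(t^{-5/4})$, $Q'=O(t^{-7/4})$ and $Q''=O(t^{-9/4})$.

\emph{The nonlinearity.} Solve $m'+m=Q+m^2$ forwards from a large time at which $m=Q$. Comparison with $Q\pm Ct^{-7/4}$ gives $m-Q=O(t^{-7/4})$. Differentiating the equation gives $(m-Q)'=O(t^{-9/4})$. Choose $Y$ with $Y''=-mY'$ and $Y'\sim t^{-\beta}/p$, so that $Y\sim t^{1/p}$. Define $f$ for large arguments by $f(Y(t))=e^tmY'$. Then $Y$ solves \eqref{ode}, and $e^{-t}f'(Y)=Q$. Moreover,
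\[
g'(Y)=\frac Q{mY'}\sim pY^{p-1},\qquad(\log g'(Y))'=m+O(t^{-5/4})\sim\frac\beta t.
\]
These formulas give (H1) and $gg''/g'^2\to\beta$. Also $e^{-t}f''(Y)=(Q+Q')/Y'$ is positive and bounded.

\emph{A second singular solution.} Put $\mathcal E(t,w)=e^{-t}(f(Y+w)-f(Y)-f'(Y)w)$. For $|w|\le1/t$ we have $|\partial_w\mathcal E|\le C|w|$. Let $K(\cdot,s)$ solve $K''+QK=0$ with Cauchy data $(0,1)$ at $s$. For any solution of $\eta''+(1+q)\eta=0$, the logarithmic derivative of $(\eta^2+\eta'^2)^{1/2}$ is at most $|q|/2$ in absolute value. Therefore
\[
|K(t,s)|\le Cs^C\exp\Big(\frac4\pi\big(\sqrt{\vartheta(s)}-\sqrt{\vartheta(t)}\big)\Big)\qquad(t\le s).
\]
Since $4/\pi<3/2$, the map
\[
w\mapsto\chi+\int_t^\infty K(t,s)\,\mathcal E(s,w(s))\,ds
\]
is a contraction of the set $\{|w|\le e^{-3\sqrt\vartheta/4}\}$ on a sufficiently distant half-line. Its fixed point satisfies $w=\chi+O(t^Ce^{-3\sqrt\vartheta/2})$, so $w\not\equiv0$. Thus $Y_1=Y$ and $Y_2=Y+w$ are distinct unbounded solutions of \eqref{ode}.

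Choose a large $c$ with $Y_1^{-1}(c)\ne Y_2^{-1}(c)$, and replace $f$ by $f(\cdot+c)$ and $Y_i$ by $Y_i-c$. The new $f$ is smooth and positive on $[0,\infty)$ and has the same asymptotic properties. It has two singular solutions, with parameters $\la_1\ne\la_2$.

\emph{Failure of convergence.} We use the following consequence of \cite[Theorems 1.4, 1.5 and 5.1]{N}, which holds under (H1). Along a subsequence of any sequence $\mu\to\infty$, and for each $k\ge1$, there are times $t_k$ and $t_k^*$ tending to infinity such that
\begin{gather*}
y_\mu(t_k)/\mu\to\delta_k,\qquad e^{-t_k}f'(y_\mu(t_k))\to a_k^2/8,\\
y_\mu(t_k^*)/\mu\to\delta_k^*\in(\delta_{k+1},\delta_k),\qquad y_\mu(t_k^*)^p/t_k^*\to\beta_k^*/2<1,
\end{gather*}
with constants $\delta_k^*$ and $\beta_k^*$. On the other hand, $e^{-t}f'(Y_i)\to0$, $Y_i^p\sim t$, and $f'$ is eventually increasing. So $y_\mu>Y_i$ at $t_k$, and $y_\mu<Y_i$ at $t_k^*$. Hence the number of zeros of $y_\mu-Y_i$, on the half-line where both functions are positive, tends to infinity.

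We conclude with the intersection argument of \cite{Mi}. These zeros are simple and finite in number, and none can enter from infinity. So their number is locally constant in $\mu$ unless $\la(\mu)=\la_i$. Therefore $\la(\mu)$ takes each of the values $\la_1,\la_2$ for arbitrarily large $\mu$, and it has no limit.
\end{proof}

\end{document}
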